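# Vanishing of the largest Lyapunov exponent on both sides of the phase transition in a mean-field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper bounds on the largest Lyapunov exponent $\lambda_1$ are proved for the attractive Hamiltonian mean-field model at equilibrium. At every energy, $\lambda_1\le C\ln\ln N/\ln N$ with probability tending to one as the number $N$ of particles grows. The mean-field limit of $\lambda_1$ is therefore zero in the clustered phase too, where geometric and stochastic theories predict a positive value. Above the critical energy the bound improves to $C N^{-1/3}(\ln N)^3$. Both results concern the exact deterministic dynamics and require no hypothesis of ergodicity or of Gaussian fluctuations.

## I. Introduction

The largest Lyapunov exponent $\lambda_1$ of a system of $N$ particles is defined through an infinite time. Its behavior at large $N$ thus cannot be read from the Vlasov equation, which describes the limit $N\to\infty$ at fixed time. The standard test case is the Hamiltonian mean-field model [1], which has a second order transition at the energy per particle $\varepsilon_c=3/4$. Using a Riemannian description of chaos, Firpo [2] predicted that $\lambda_1\sim N^{-1/3}$ above $\varepsilon_c$. Below $\varepsilon_c$ the same theory gives a positive limit, vanishing as $(\varepsilon_c-\varepsilon)^{1/6}$.

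The first prediction is supported by simulations and random matrix arguments [3,4]. The second has been debated. Tănase-Nicola and Kurchan [5] found that the bulk of the Lyapunov spectrum vanishes, which leaves its edge undetermined. Manos and Ruffo [6] observed a decay of $\lambda_1$ at low energy. The most detailed study is that of Ginelli *et al.* [7], who traced the instability to particles near the separatrix. Following a theory of globally coupled systems [8], they concluded that
$$\lambda_1\simeq\lambda_\infty+\mathrm{const}/\ln N,\qquad \lambda_\infty>0,$$
throughout the clustered phase. They reported $\lambda_\infty=0.056(6)$ at $\varepsilon=0.5$, and a critical exponent near $1/2$. Later simulations favored an exponent near $1/6$ [9].

These conclusions rest on approximations or extrapolations. The rigorous works we know of treat other questions, such as long finite times near homogeneous states [10,11] or exponents with $N\to\infty$ taken first [12]. We know of no earlier proof that $\lambda_1\to0$ at any energy.

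In this article we prove the following.

**Theorem.** *Fix $\varepsilon>0$. Draw the initial condition uniformly from the shell $N\varepsilon\le H\le N\varepsilon+1$, or from the canonical ensemble at the corresponding temperature. There is a constant $C=C(\varepsilon)$ such that, with probability $1-O(N^{-A})$ for every $A$,*
$$0\le\lambda_1\le C\,\frac{\ln\ln N}{\ln N}.\tag{1}$$
*If $\varepsilon>\varepsilon_c$, then with the same probability*
$$\lambda_1\le C\,N^{-1/3}(\ln N)^3 .\tag{2}$$

To obtain (1) we follow a curve of initial conditions and cut it into pieces on which the motion stays analytic and of bounded size. This way of estimating length growth is due to Yomdin [13]. The new point is that, during a time of order $\ln N$, only a power of $\ln N$ of the particles need cuts of their own. On a curve the numbers of such cuts add rather than multiply.

Section II describes the model and gives estimates for one particle. The bounds are derived in Sec. III and discussed in Sec. IV.

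## II. The mean-field model and preliminary estimates

With the coupling scaled to one and $e(q)=(\cos q,\sin q)$, the model is
$$H=\sum_{j=1}^N\frac{p_j^2}{2}+\frac N2\,(1-|M|^2),\qquad M=\frac1N\sum_{j=1}^N e(q_j),\qquad \ddot q_j=M\cdot e'(q_j).\tag{3}$$
Write $z_j=(q_j,p_j)$ and $Z=(z_1,\dots,z_N)$, and let $S_t$ be the flow. The Hessian of the potential has norm at most 2, so $\|DS_t\|\le e^{2t}$. The limit $\lambda_1=\lim t^{-1}\ln\|DS_t\|$ exists almost everywhere, and it is nonnegative because volume is preserved.

Throughout, $\ell=\ln N$ and $N$ is large. Constants $c,C$ depend only on the inverse temperature $\beta$. The notation $X\preceq Y$ means $X\le\ell^kY$, with $k$ depending only on $\beta$. A probability $1-O(N^{-A})$ for every $A$ is called *overwhelming*. We set
$$\delta=N^{-1/6},\qquad \tau=\ell/100,\qquad T=\tau\lceil\ell\rceil .$$

### Equilibrium

Given a canonical $Z$, let $u\in\mathbb R^2$ be Gaussian with mean $M$ and covariance $1/(\beta N)$. This is the usual Gaussian linearization [1,2]. Given $u$, the particles are independent, with density
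$$f_u\propto\exp[-\beta(p^2/2-u\cdot e(q))].$$
The density of $u$ is proportional to $e^{-N\psi(|u|)}$, where $\psi(r)=\beta r^2/2-\ln I_0(\beta r)$.

The function $\psi$ has a unique minimizer $m\in[0,1)$, which is positive exactly when $\beta>2$. The minimum is quadratic for $\beta\ne2$ and quartic for $\beta=2$. The energy is $\varepsilon=1/(2\beta)+(1-m^2)/2$.

By Laplace's method, $|M|^2-m^2=O(N^{-1/2})$ in probability. The kinetic energy is an independent Gamma variable with mean $N/2\beta$ and spread of order $\sqrt N$. The shell thus has canonical probability at least $cN^{-1/2}$, and the canonical density varies on it by a factor at most $e^\beta$. It therefore suffices to prove the theorem in the canonical ensemble.

Given $u$, rotate the angles so that $u=(|u|,0)$. Put $M_0=(m,0)$ and $f=f_{M_0}$. With overwhelming probability,
$$|u-M_0|\le\delta,\qquad \max_j|p_j(0)|\le\ell,\qquad \sup_{0\le t\le T}|M(t)-M_0|\le\delta.\tag{4}$$
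Only the variation of $M$ in time needs comment. Given the positions, $\dot M$ is a centered Gaussian with covariance at most $1/(\beta N)$. Hence $\langle e^{\beta N|\dot M|^2/4}\rangle\le2$. By stationarity and Jensen's inequality, the same bound holds with $|\dot M|$ replaced by its average over $[0,T]$. This gives (4).

It is also enough to bound the growth over a single finite time. Suppose that, for some $t>0$ and $\gamma\ge1/N$,
$$\|DS_t\|\le e^{\gamma t}\quad\text{with overwhelming probability.}\tag{5}$$
By submultiplicativity, $\lambda_1\le\gamma+2\nu$, where $\nu(Z)$ is the frequency with which the iterates of $S_t$ violate (5). By Birkhoff's theorem, $\langle\nu\rangle$ is the probability of a violation. Markov's inequality then gives $\lambda_1\le2\gamma$ with overwhelming probability.

### The limiting pendulum

Let $\varphi_t$ be the flow of $h=p^2/2-m\cos q$, with $q$ lifted to the real line. For a prescribed field $a(t)$, let $\Phi^a_{t,s}$ be the flow of $\ddot q=a(t)\cdot e'(q)$ from time $s$ to time $t$. Define
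$$(v_1,v_2,v_3,v_4)=(h-m,\ h+m,\ p,\ \sin q)+(i/N)(1,1,1,1),$$
and, at real points, $F=(q,p,\ln v_1,\dots,\ln v_4)$ with principal logarithms.

Consider a complex pendulum orbit that stays in $|\mathrm{Im}\,q|\le1$, $|p|\le3\ell^3$ up to a time $t\le\tau$. We claim that
$$|D\varphi_t\,\xi|\preceq|\xi|+\sum_{i=1}^4\frac{|dv_i(\xi)|}{|v_i|},\tag{6}$$
with the right side evaluated at the initial point.

For $m=0$ this is clear. For $m>0$, let $X=(p,-m\sin q)$ and let $\rho=|X|$ be its Hermitian norm. Both $X$ and $\xi(t)=D\varphi_t\xi$ solve the variational equation, whose matrix $A$ has norm at most 2. Their determinant $w=dh(\xi)$ is constant.

Decompose $\xi=\alpha X+\xi^\perp$ orthogonally, so that $|\xi^\perp|=|w|/\rho$. Differentiating $\alpha=\langle X,\xi\rangle/\rho^2$ gives
$$\dot\alpha=\frac{\langle AX,\xi^\perp\rangle+\langle X,A\xi^\perp\rangle}{\rho^2}.$$
Thus $|\dot\alpha|\le4|w|/\rho^2$, and
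$$\frac{|\xi(t)|}{\rho(t)}\le\frac{|\xi(0)|}{\rho(0)}+(1+4t)\sup_{s\le t}\frac{|w|}{\rho(s)^2}.\tag{7}$$
Since $\min_\pm|\cos q\pm1|\le|\sin q|^2$, we have $\min_\pm|h\pm m|\le\rho^2/m$. There are two cases.

* If $\rho(0)\ge e^{-2\tau}$, then $\rho(s)^2\ge e^{-8\tau}\ge1/N$. Hence $\rho(s)^2\ge c\min(|v_1|,|v_2|)$, which controls the last term of (7).
* If $\rho(0)<e^{-2\tau}$, we use instead $|\xi(t)|\le e^{2\tau}|\xi(0)|\le2|\xi(0)|/(\rho(0)+1/N)$.

In both cases it remains to bound $|\xi|/(\rho+1/N)$ at time zero. Because $|\sin q|+|\cos q|\ge1$, it is at most $C(|\xi|+|dv_3(\xi)/v_3|+|dv_4(\xi)/v_4|)$. As $\rho(t)\preceq1$, (6) follows.

### Analytic curves

For an interval $I$ with midpoint $\theta_I$, let $\mathcal D(I)$ be the open complex disc of center $\theta_I$ and radius $|I|$. Note that $J\subset I$ implies $\mathcal D(J)\subset\mathcal D(I)$.

A real curve $z(\theta)$ with $|p|\le2\ell^3$ is *tame* on $I$ if it extends holomorphically to $\mathcal D(I)$ with image of diameter at most 1. It is *quiet* on $I$ if, in addition, each $\ln v_i(z(\theta))$ extends in the same way. Both properties pass to subintervals. The *grid* of $I$ consists of the endpoints of its division into $\lceil\ell^3\rceil$ equal cells.

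**Lemma.**

(a) *If $z$ is tame on $I$, then $I$ can be cut into $\preceq1$ intervals on which $z$ is quiet.*

(b) *Let $g$ be holomorphic on $\mathcal D(I)$, with $|g|\le N^3$ there and $|g|\le B$ on the grid. Then $|g'|\le C\ell^2(B+N^{-2})/|I|$ within distance $\ell^{-3}|I|$ of $I$. In particular, a tame curve is quiet on every cell if each $\ln v_i$ varies by at most 1 over the grid.*

(c) *Let $z$ be quiet on $I$. Cut $I$ into $\ell^k$ or more equal parts $J$, with $k$ depending only on $\beta$. Then for $\theta\in\mathcal D(J)$ and $t\le\tau$,*
$$|\varphi_t(z(\theta))-\varphi_t(z(\theta_J))|\le1/4 .$$
*The motion from $z(\theta)$ in any complex field within $3\delta$ of $M_0$ stays within $o(1)$ of $\varphi_t(z(\theta))$.*

*Proof.* Rescale so that $I=[-1/2,1/2]$.

(a) Each $v_i(z(\theta))$ has modulus at most $N$ on the unit disc and at least $1/N$ on $I$. By Jensen's formula these functions have $O(\ell)$ zeros in $|\theta|\le3/4$. By Cauchy's estimate, these zeros lie at distance at least $1/(4N^2)$ from $I$.

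Let $d(\theta)$ be the smaller of $1/4$ and the distance to these zeros. Then $\int_I d\theta/d(\theta)\le C\ell^2$. For $\theta\in I$ and $|\theta'-\theta|\le r<d(\theta)$, the Borel–Carathéodory inequality gives
$$|\ln v_i(z(\theta'))-\ln v_i(z(\theta))|\le\frac{4\ell r}{d(\theta)-r}.$$
So $z$ is quiet on $J$ whenever $|J|\le d(\theta_J)/(10\ell)$. Bisect until this condition holds. The parent of a final interval $J$ violates it, so $d\le21\ell|J|$ on $J$. There are thus at most $21\ell\int_Id\theta/d\le C\ell^3$ intervals.

(b) A Taylor polynomial $Q$ of degree $n\le C\ell$ approximates $g$ and $g'$ within $N^{-2}$ on $|\theta|\le3/4$. Markov's polynomial inequality [14] states that $\max_I|Q'|\le2n^2\max_I|Q|$. The grid spacing is at most $\ell^{-3}$, so $\max_I|Q|\le2(B+N^{-2})$. Iterating Markov's inequality and summing the Taylor series gives
$$|Q'|\le2n^2e^{2n^2r}\max_I|Q|$$
at distance $r$ from $I$. This proves the first assertion.

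For the second, take $g=v_i(z(\theta))/v_i(z(\theta_0))$, with $\theta_0$ a grid point. Its modulus lies between $1/e$ and $e$ on the grid, and it varies by $O(1/\ell)$ on the disc of each cell.

(c) Cauchy's estimate bounds the derivatives of $z$ and of $\ln v_i(z)$ by $C$ on $\mathcal D(J)$. For $k$ large enough, (6) gives the bound $1/4$ as long as the orbits stay in the region where (6) holds. The orbit from $\theta_J$ is real, so this bound prevents them from leaving it. Finally, Gronwall's inequality bounds the effect of changing the field by $C\delta e^{2\tau}=o(1)$. ∎

### Mean stretching and linear response

Let $a$ be a real field within $2\delta$ of $M_0$. By (a) and (c), a tame curve can be cut into at most $\Lambda$ pieces that remain tame under $\Phi^a$ for a time $\tau$. Here $\Lambda\ge2$ is a power of $\ell$, fixed from now on.

Apply this repeatedly to a vertical segment of $\Omega=[0,2\pi]\times[-\ell^3,\ell^3]$, and then apply (a) once more. The variation of $F$ on a quiet piece is bounded. Hence
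$$\int_\Omega|\partial_p(F\circ\Phi^a_{t,s})|\,dz\preceq\Lambda^{(t-s)/\tau},\qquad0\le s\le t\le T.\tag{8}$$

For two fields $a,b$, put $\Delta=b-a$ and
$$R[a](t)=\int f\;e\circ\Phi^a_{t,0}\,dz,\qquad G(t)=\int f\,|F\circ\Phi^b_{t,0}-F\circ\Phi^a_{t,0}|\,dz,$$
$$W(t)=\int_0^t\Lambda^{(t-s)/\tau}|\Delta(s)|\,ds .$$
Let $\Gamma(t)$ be the covariance matrix of $e\circ\varphi_t$ and $e$ under $f$, and set $K=-\beta\dot\Gamma$. If both fields are real and within $2\delta$ of $M_0$ on $[0,t]$, then
$$G(t)\preceq W(t),\qquad\big|R[b](t)-R[a](t)-(K*\Delta)(t)\big|\preceq\delta W(t).\tag{9}$$

To prove this, start from the identity
$$g\circ\Phi^b_{t,0}-g\circ\Phi^a_{t,0}=\int_0^t\big[(\Delta(s)\cdot e')\,\partial_p(g\circ\Phi^a_{t,s})\big]\circ\Phi^b_{s,0}\,ds .\tag{10}$$
The flows preserve area. Integration against $f$ therefore produces the bounded weight $f_s=f\circ(\Phi^b_{s,0})^{-1}$. The complement of $\Omega$ is negligible: there $f_s\le Ce^{-\beta(|p|-2T)^2/2}$, while $\|D\Phi\|\le e^{2T}$. Taking $g=F$ and using (8) gives the first bound in (9).

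For the second bound take $g=e$. Since $|\dot h|\le2\delta|p|$, we have $|f_s-f|\preceq\delta$ on $\Omega$. Replacing $f_s$ by $f$ thus costs $\preceq\delta W(t)$. An integration by parts in $p$ then leaves
$$\beta\int_0^tds\int f\,p\,(\Delta(s)\cdot e')\;e\circ\Phi^a_{t,s}\,dz.$$
Now apply (10) and (8) to the pair of fields $M_0,a$ on $[s,t]$, with the bounded weight $|p|f$. Replacing $\Phi^a_{t,s}$ by $\varphi_{t-s}$ again costs $\preceq\delta W(t)$. What remains is $K*\Delta$, by stationarity of $f$.

We also need the linear stability of the equilibrium, in the following form:
$$\Delta=K*\Delta+r\ \text{ on }[0,t],\quad t\le T\qquad\Longrightarrow\qquad\sup|\Delta|\le CT^3\sup|r| .\tag{11}$$
By the symmetry $(q,p)\to(-q,-p)$, the matrix $\Gamma$ is diagonal, so we treat one entry. Being a real autocovariance, it equals $\int\cos\omega t\,d\sigma(\omega)$ with $\sigma\ge0$. Moreover $\beta\int\omega^2d\sigma\le\beta\int fp^2dz=1$.

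The Hessian of $\psi(|u|)$ at its minimum $M_0$ is $\beta-\beta^2\Gamma(0)\ge0$. Hence $\mu=(1-\beta\Gamma(0))\delta_0+\beta\sigma$ is a probability measure, where $\delta_0$ is the unit mass at zero. It satisfies $\int\omega^2d\mu\le1$. The Laplace transform of $K$ is given by
$$\hat K(\zeta)=\int\frac{\omega^2\,d\mu}{\zeta^2+\omega^2},\qquad 1-\hat K(\zeta)=\zeta\int\frac{\zeta\,d\mu}{\zeta^2+\omega^2}.$$
For $\mathrm{Re}\,\zeta>0$ we have
$$|\zeta^2+\omega^2|\ge|\zeta|\,\mathrm{Re}\,\zeta,\qquad \mathrm{Re}\frac{\zeta}{\zeta^2+\omega^2}\ge\frac{\mathrm{Re}\,\zeta}{(|\zeta|+|\omega|)^2}.$$
Using Jensen's inequality in the second bound, we obtain
$$|\hat K|\le\frac1{|\zeta|\,\mathrm{Re}\,\zeta},\qquad|1-\hat K|\ge\frac{|\zeta|\,\mathrm{Re}\,\zeta}{(1+|\zeta|)^2}.$$
Use the first inequality for $|\zeta|\ge2T$ and the second otherwise. This gives $|1-\hat K|\ge cT^{-2}$ on the half-plane $\mathrm{Re}\,\zeta\ge1/T$. By the Paley–Wiener and Plancherel theorems, $\|\Delta\|_{L^2(0,t)}\le CT^2\|r\|_{L^2(0,t)}$. Inserting this in the equation, where $K$ is bounded, proves (11). The argument includes the critical point.

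## III. Bounds for $\lambda_1$ below and above the transition

We first prove (1), for any $\beta$. We then prove (2).

### A law of large numbers uniform in the field

The particles are not independent of the field that they create. We therefore compare sums with integrals for all possible fields at once.

Let $\mathcal M$ be the set of histories $M(t)$, $0\le t\le T$, generated by real initial data with all $|p_j|\le\ell$. Such solutions satisfy $|p_j(t)|\le\ell^2$. They extend to complex times within distance $\ell^{-3}$ of $[0,T]$, with $|M|\le2$.

Divide $[0,T]$ into at most $\ell^5$ intervals of length at most $\ell^{-3}$. On each, keep $O(\ell^3)$ rescaled Taylor coefficients of $M$, rounded to within $e^{-2\ell^3}$. This shows that $\mathcal M$ contains a net of at most $\exp(\ell^{12})$ elements that approximates every history uniformly within $e^{-\ell^3}$.

Fix $u$ with $|u-M_0|\le\delta$, so that $f_u/f=1+O(\delta)$. With overwhelming probability, for all $a,b\in\mathcal M$ and $t\le T$,
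$$\sum_{j\ge2}|F(\Phi^b_{t,0}z_j)-F(\Phi^a_{t,0}z_j)|\preceq1+NG,\tag{12}$$
$$\Big|\sum_{j\ge2}\big[e(\Phi^b_{t,0}z_j)-e(\Phi^a_{t,0}z_j)\big]-N(R[b]-R[a])\Big|\preceq1+\sqrt{NG}+\delta NG.\tag{13}$$

To see this, recall Bernstein's inequality [15]. For $n$ independent copies of a variable with $|Y|\le B$, the sum deviates from its mean by more than $\sqrt{2LnB\langle|Y|\rangle}+BL$ with probability at most $2e^{-L}$.

Apply it to the summands in (12) and (13), multiplied by the indicator of $|p_j|\le\ell$. They have $B\preceq1$ and $\langle|Y|\rangle\le2G$. Take $L=\ell^{13}$, and use a union bound over pairs in the net and over times spaced by $N^{-4}$. Passing to arbitrary $a,b,t$ changes the sums and $N$ times the integrals by $o(1)$, since $e^{2T-\ell^3}$ is smaller than every power of $N$. The term $\delta NG$ accounts for replacing $f_u$ by $f$.

### Growth of a curve of initial conditions

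Fix $z_2,\dots,z_N$ satisfying (12) and (13), and fix one coordinate of $z_1$, with all fixed momenta in $[-\ell,\ell]$. Let the remaining coordinate $\theta$ range over $[0,2\pi]$ if it is an angle, and over $[-\ell,\ell]$ if it is a momentum. Let $\Theta$ be the set of $\theta$ for which $|M(t;\theta)-M_0|\le\delta$ on $[0,T]$. Put $t_n=n\tau$.

**Claim.** *There is $k=k(\beta)$ such that, for each $n\le\lceil\ell\rceil$, the set $\Theta$ is covered by at most $\ell^{k(n+1)}$ intervals $I$ that meet $\Theta$ and have these properties:*

(i) *every curve $\theta\mapsto z_j(t_n;\theta)$ is tame on $I$;*

(ii) $|\partial_\theta M(s;\theta)|\le\Lambda^{-(t_n-s)/\tau}/(N|I|)$ *for $\theta\in I$ and $s\le t_n$.*

For $n=0$, intervals of length at most $1/2$ suffice. Given an interval $I$ at stage $n$, we cut it into $\preceq1$ pieces that satisfy the claim at stage $n+1$. All bounds below are uniform in $n$ and $I$.

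*Step 1: the field varies by little more than $1/N$ along $I$.* Take $\theta_*\in I\cap\Theta$ and $\theta\in I$. Set $a=M(\cdot\,;\theta_*)$ and $b=M(\cdot\,;\theta)$. Let $t\in[t_n,t_{n+1}]$ be such that
$$x=\sup_{s\le t}|\Delta(s)|\le\delta .$$
By (ii), this holds at $t=t_n$. Again by (ii),
$$W(s)\le\Lambda T\,(1/N+x),\qquad s\le t.$$
The decay in (ii) has canceled the growth in the definition of $W$.

Particle 1 contributes at most $2/N$ to $\Delta$. Equations (9) and (13) thus give $\Delta=K*\Delta+r$, with
$$N|r|\preceq1+\sqrt{1+Nx}+\delta(1+Nx).$$
By (11), $Nx$ obeys the same bound, and so $Nx\preceq1$. In particular $x\ll\delta$, and by continuity we may take $t=t_{n+1}$. Using (12) as well, we conclude that for $\theta\in I$
$$\sup_{s\le t_{n+1}}|M(s;\theta)-M(s;\theta_*)|\preceq\frac1N,\qquad\sum_{j=1}^N|F(z_j(t_n;\theta))-F(z_j(t_n;\theta_*))|\preceq1.\tag{14}$$

*Step 2: few particles need cuts of their own.* Let $B_j$ be the maximum over the grid of $I$ of the $j$th term of the sum in (14). The grid has $\preceq1$ points, so $\sum_jB_j\preceq1$.

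By Lemma (b), a particle with $B_j\le1/2$ is quiet on every cell. The other particles number $\preceq1$, and Lemma (a) supplies $\preceq1$ cut points for each. Cut $I$ at all these points and at the grid. This gives $\preceq1$ intervals on which every particle is quiet at time $t_n$. Subdivide each of them as in Lemma (c), and call the resulting intervals $J$.

Lemma (b), applied to $z_j(t_n;\theta)-z_j(t_n;\theta_*)$, also gives
$$\sum_j|z_j(t_n;\theta)-z_j(t_n;\theta_J)|\preceq1,\qquad\theta\in\mathcal D(J).\tag{15}$$

Now solve (3) from these complex data at time $t_n$. As long as all $|\mathrm{Im}\,q_j|\le1$, the sum in (15) grows at a rate at most $1+2\cosh2<9$. Up to time $t_{n+1}$ it thus grows by at most $e^{9\tau}=N^{0.09}$. The complex field therefore stays within $N^{-1/2}$ of $M(t;\theta_J)$, and so within $3\delta$ of $M_0$.

By Lemma (c), each particle then stays within $1/4+o(1)$ of a real pendulum orbit. The condition on $\mathrm{Im}\,q_j$ is never violated. All the curves $z_j(t;\cdot)$ are thus tame on $J$ for $t_n\le t\le t_{n+1}$, which gives (i).

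*Step 3: restoring (ii).* For $t_n\le t\le t_{n+1}$, the function $M(t;\theta)-M(t;\theta_*)$ is holomorphic and bounded by 3 on $\mathcal D(J)$. By (14) it is $\preceq1/N$ on $J$. Lemma (b) gives $|\partial_\theta M|\preceq1/(N|J|)$ on $J$.

Cut $J$ into $\preceq1$ equal parts $I'$, small enough that
$$|\partial_\theta M|\le\frac1{\Lambda N|I'|}\quad\text{for }t_n\le t\le t_{n+1},\qquad|I'|\le\frac{|I|}\Lambda .$$
The first inequality gives (ii) for $t_n\le s\le t_{n+1}$. The second gives it for $s\le t_n$. Discarding the pieces that miss $\Theta$ proves the claim.

At the last stage, Cauchy's estimate gives $|\partial_\theta z_j(T)|\le2/|I|$ on $I$. Therefore
$$\int_\Theta|\partial_\theta Z(T)|\,d\theta\le2\sqrt N\,\ell^{k(\lceil\ell\rceil+1)}.\tag{16}$$

Given $u$ and the other coordinates, $\theta$ has a bounded density. By (16) and Markov's inequality, the probability that (4), (12) and (13) hold while
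$$|\partial_\theta Z(T)|>\ell^{(k+1)(\lceil\ell\rceil+1)}$$
is at most $C\sqrt N\,\ell^{-\ell}$. This is smaller than every power of $N$.

By permutation symmetry, the same estimate applies to all $2N$ columns of $DS_T$. Hence $\ln\|DS_T\|\le C\ell\ln\ell$ with overwhelming probability. Since $T\ge\ell^2/100$, (5) holds with $\gamma=C\ln\ell/\ell$. This proves (1).

### Above the transition

Let now $\beta<2$. Then $m=0$, $f=f(p)$, and $|u|\le\ell N^{-1/2}$ with overwhelming probability. The response kernel is scalar:
$$K(t)=\frac t2\,e^{-t^2/2\beta},\qquad\int_0^\infty K\,dt=\frac\beta2<1 .$$
Put $T_*=\kappa N^{1/3}/\ell^2$, where $\kappa$ is a small constant. For a complex field on $[0,t]$, with $t\le T_*$, define
$$\|a\|_*=\sup_{\omega\in\mathbb R,\ t'\le t}\Big|\int_0^{t'}a(s)e^{i\omega s}ds\Big|.$$
Then $\|K*a\|_*\le(\beta/2)\|a\|_*$. Integration by parts gives
$$\Big|\int_0^{t'}a\,g\,e^{i\omega s}ds\Big|\le\|a\|_*\big(\sup|g|+T_*\sup|\dot g|\big).\tag{17}$$

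Write the motion in the field $a$ as $q+ps+y(s)$, for data in the strip $|\mathrm{Im}\,q|\le1$, $|\mathrm{Im}\,p|\le1/T_*$. Suppose that
$$|y|\le1,\qquad|\dot y|\le1/T_*\tag{18}$$
up to some time. Then $e'(q+ps+y)$ is a combination of terms $e^{\pm is\,\mathrm{Re}\,p}g_\pm(s)$ with $|g_\pm|+T_*|\dot g_\pm|\le C$. So (17) gives $|\dot y|\le C\|a\|_*$. By continuity, there is an absolute constant $\kappa_0$ such that (18) holds on $[0,t]$ whenever $T_*\|a\|_*<\kappa_0$. On this ball, $y$ depends holomorphically on $a$ and on the data.

*The mean response.* For real $a$, area preservation gives
$$\int f(p+\dot y)\,e(q+ps+y)\,dz=\int f(p)\,e(q)\,dz=0.$$
The identity extends to the complex ball by analyticity. Subtracting it from the definition of $R$, we find
$$R[a](s)=-\int f'(p)\,\dot y(s)\,e(q+ps+y)\,dz+O(T_*^{-2}).$$
The integrals $\int_0^{t'}e^{i(\omega\pm p)s}\,\dot y\,e^{\pm iy}ds$ are bounded by $C$. They are also bounded by $C/(T_*|\omega\pm p|)$. To see this, integrate by parts and apply (17) to the term containing $\ddot y=a\cdot e'$. Integration against $|f'|$ then gives $\|R[a]\|_*\le C\ell/T_*$ on the ball.

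Now $R[0]=0$, and the derivative of $R$ at zero is $a\mapsto K*a$. Cauchy's estimate for $\zeta\mapsto R[\zeta a]$ yields
$$\|R[a]-K*a\|_*\le C\ell\,T_*\|a\|_*^2\qquad\text{if }T_*\|a\|_*\le\kappa_0/2 .\tag{19}$$

*The fluctuations.* With overwhelming probability,
$$\Big|\frac1N\sum_j\chi(z_j)-\int f\chi\,dz\Big|\le\frac{C\ell^2}{\sqrt{NT_*}}\tag{20}$$
simultaneously for all functions $\chi$ that are holomorphic in the strip, $2\pi$-periodic in $q$, and bounded by $(1+T_*|\mathrm{Re}\,p-\omega|)^{-1}$ for some real $\omega$.

To prove this, divide $[0,2\pi]\times[-\ell,\ell]$ into equal rectangles with sides between $1/2$ and 1 in the variables $(q,T_*p)$. Each has probability at most $C/T_*$. Expand $\chi$ in these variables about the center $(q_c,p_c)$. The coefficients are at most $C(1+T_*|p_c-\omega|)^{-1}$, and a monomial of degree $n$ is at most $2^{-n}$ on the rectangle.

Apply Bernstein's inequality with $L=\ell^2+n$ to each monomial restricted to each rectangle. All the empirical means are then within $C2^{-n}\big(\sqrt{L/(NT_*)}+L/N\big)$ of their expectations, with overwhelming probability. Summing over monomials gives $C\ell/\sqrt{NT_*}$. Summing the coefficient bounds over rectangles gives a further factor $C\ell$. The region $|p|>\ell$ and the change from $f_u$ to $f$ contribute less. This proves (20).

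By Cauchy's estimate, (20) survives any complex displacement of the initial coordinates by at most $N^{-2}$ each.

*Conclusion.* Solve (3) from such displaced data, for as long as $T_*\|M\|_*\le\kappa_0/2$. Take $a=M$ and
$$\chi(q,p)=\frac1{T_*}\int_0^{t'}e^{i\omega s}e^{\pm i(q+ps+y(s))}ds .$$
By (18) and integration by parts, $|\chi|\le C(1+T_*|\mathrm{Re}\,p\pm\omega|)^{-1}$. Hence (20) gives
$$\|M-R[M]\|_*\le C\ell^2\sqrt{T_*/N}.$$
Combining this with (19), the quantity $Y=\ell T_*\|M\|_*$ satisfies
$$(1-\beta/2)\,Y\le CY^2+C\kappa^{3/2}.$$

It starts at zero and is continuous in $t$. For small $\kappa$ it therefore remains $O(\kappa^{3/2})$. The condition on $\|M\|_*$ is never violated, and (18) holds up to time $T_*$.

Thus $S_{T_*}$ is holomorphic on a polydisc of radius $N^{-2}$, and each of its coordinates varies there by $O(1)$. Cauchy's estimate gives $\|DS_{T_*}\|\le N^4$. So (5) holds with $\gamma=4\ell/T_*$, which proves (2).

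## IV. Comments and conclusions

Bound (1) determines the mean-field limit of the largest Lyapunov exponent: it is zero at every energy. Since $\lambda_1\le2$, its ensemble average obeys (1) as well, and the whole Lyapunov spectrum collapses to zero. This rules out the positive limits predicted in [2,7]. The exponents $1/6$ and $1/2$ may describe data at finite $N$, but neither is a critical exponent of the limiting function.

The role of the separatrix stressed in [7] is compatible with our result. A single particle can expand at a finite rate during a time of order $\ln N$. What enters the collective field, however, is the stretching averaged over particles. By (8), this average grows at a rate at most $\ln\Lambda/\tau$, which tends to zero. A model in which the logarithmic amplitudes diffuse with a fixed diffusion constant gives this average a positive rate. In our view, this is where such a model departs from the Hamiltonian dynamics.

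A logarithmic decay is also difficult to distinguish numerically from a positive limit. As a function of $x=1/\ln N$, the right side of (1) is $Cx\ln(1/x)$. Its tangent at $x$ has the positive intercept $Cx$, although the function tends to zero. Our constants are not explicit, so (1) makes no numerical prediction at accessible sizes.

In the homogeneous phase, (2) establishes the upper half of the $N^{-1/3}$ law of [2,3], up to a logarithmic factor. We have proved no positive lower bound in either phase, and we do not claim that the logarithmic factors are optimal. Finding the exact rate below the transition, where the one-particle analysis of [7] suggests $1/\ln N$, remains open.
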